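# A short proof of Gressman's sharp estimates for generalized k-plane transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gressman determined the global and local $L^p\to L^q$ mapping properties of the operator that integrates a function over all polynomial graphs of a given degree. We give a short, self-contained proof of his theorems, including the strong-type endpoints. The endpoint estimate uses only Hölder's inequality, changes of variables, and the factorization of polynomials in one variable. The method also gives an explicit constant and determines exactly which families of monomials yield a bounded operator.

## 1. Introduction

### Statements

Let $n,r\ge1$, let $\mathbb N=\{0,1,2,\dots\}$, and let $A_1,\dots,A_r\subset\mathbb N^n$ be finite and nonempty. For real coefficients $u=(u_{k,\alpha})_{1\le k\le r,\ \alpha\in A_k}$ and a function $f$ on $\mathbb R^n\times\mathbb R^r$, put
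$$
\gamma_u(t)=\Big(\sum_{\alpha\in A_k}u_{k,\alpha}t^\alpha\Big)_{k=1}^r,
\qquad
T_Af(u)=\int_{\mathbb R^n}f(t,\gamma_u(t))\,dt .
$$
When every $A_k$ equals $\{\alpha:|\alpha|\le d\}$, we write $T_d$. This is the operator $T_{n,n',d}$ of [G2], with $n'=r$. Throughout, $1\le p,q\le\infty$ and $\mathbf 1=(1,\dots,1)$. For $j\ge 0$ set
$$
m_j=\binom{n+j}{j},\qquad p_j=1+\frac{rj}{n+1},\qquad q_j=m_jp_j,\qquad Z_j=\Big(\frac1{p_j},\frac1{q_j}\Big).
$$
In particular $Z_0=(1,1)$.

**Theorem 1** (Gressman [G2, Theorem 1]). *Let $d\ge1$. The operator $T_d$ is bounded from $L^p$ to $L^q$ if and only if $(p,q)=(p_d,q_d)$. It is bounded from $L^p_{\rm comp}$ to $L^q_{\rm loc}$ if and only if $(1/p,1/q)$ lies in the closed convex hull of $(0,0)$, $(0,1)$ and $Z_0,\dots,Z_d$.*

Call $A=(A_1,\dots,A_r)$ *balanced* if there are integers $m,a$ such that
$$
\#A_1=\dots=\#A_r=m,\qquad \sum_{k=1}^r\sum_{\alpha\in A_k}\alpha=a\mathbf 1 .
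$$
Let $\prec$ be the dictionary order: $\alpha\prec\beta$ if the first nonzero entry of $\beta-\alpha$ is positive. This order is compatible with addition. For balanced $A$, list each $A_k$ as $\alpha_{k,1}\succ\dots\succ\alpha_{k,m}$ and put $\beta_j=\sum_k\alpha_{k,j}$. Then $\sum_j\beta_j=a\mathbf 1$.

**Theorem 2.** *Suppose that $A$ is balanced and that $\beta_1,\dots,\beta_m$ affinely span $\mathbb R^n$. Let $p=1+a/m$, $q=m+a$ and $K=n!\,(2a)^{2n}$. Then*
$$
\|T_Af\|_q\le m^{1/p}K^{1-1/p}\,\|f\|_p .
$$

This contains Gressman's second main theorem [G2, Theorem 2]. His *admissible* families are the balanced ones for which every $A_k$ contains $0$ and the $\beta_j$ span $\mathbb R^n$ linearly. For these $\beta_m=0$, so the $\beta_j$ also span affinely.

**Theorem 3.** *Exclude the trivial case $A_1=\dots=A_r=\{0\}$. Then $T_A$ is bounded from $L^p$ to $L^q$ if and only if $A$ is balanced, $p=1+a/m$, $q=m+a$, and the differences $\alpha-\alpha'$ (with $\alpha,\alpha'\in A_k$, $1\le k\le r$) together span $\mathbb R^n$.*

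### Previous work

The case $d=1$ corresponds to the classical $k$-plane transform, treated by Oberlin and Stein [OS], Drury [D] and Christ [C]. Restricted weak-type estimates for $n=1$ are in [G1].

The general proof in [G2] has two halves. The first establishes a lower bound for integrals against a Vandermonde polynomial. It uses Steiner symmetrization, an interpolation inequality for monomial measures, and Lorentz spaces. The second half uses that bound in Christ's combinatorial method to prove restricted weak-type estimates for all tensor powers of $T_A$, and then deduces the strong-type estimate.

Gressman later developed several more general methods.

- [G3] obtains lower bounds for determinant functionals from Oberlin's curvature condition, by bootstrapping and multilinear interpolation.
- [G4] passes directly from nonconcentration inequalities to bounds for Radon-like operators by a change of variables. The bounds are for indicator functions.
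- [G5] uses Guth's visibility lemma to reduce strong-type bounds to a uniform integrability condition. In [G6] that condition is studied by geometric invariant theory.

### What is new

The main contribution is the proof of Theorem 2, which is complete in Sections 2 and 3. It rests on two observations.

1. In the integral of a negative power of $\max_j|P_j|$, all the polynomials $P_j$ may be replaced simultaneously by their leading terms. One application of Hölder's inequality then gives the Vandermonde lower bound directly for functions.
2. Drury's identity, applied to $f^p$, turns that lower bound into the strong-type estimate in one line.

The endpoint proof therefore needs no symmetrization, Lorentz spaces, interpolation, refinements, tensor powers or polynomial method. The explicit constant and Theorem 3 are also new, to my knowledge. Theorem 3 closes the gap between the necessary and the sufficient spanning conditions of [G2], and removes the assumption $0\in A_k$.

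The Vandermonde polynomial, its expansion in dictionary order, and the statement of inequality (4) below come from [G2]. So do the routine deductions in Section 4. Identity (5) is the polynomial form of the Blaschke–Petkantschin formula used by Drury [D]; compare [G2, G4].

Lemma 2 is a Carlson inequality with polynomial weights, and its Hölder step follows Hardy [H]. Carlson-type inequalities were applied to reverse Hardy–Littlewood–Sobolev inequalities in [CDDFH]. Estimating sublevel sets one variable at a time is standard [CCW]. Dictionary-leading monomials are used to bound the sublevel sets of a single polynomial in [DHPA].

## 2. Two lemmas

The *leading term* of a nonzero real polynomial is its term $ct^\beta$, $c\neq0$, with $\beta$ largest in dictionary order.

**Lemma 1.** *Let $P_1,\dots,P_m$ be nonzero polynomials on $\mathbb R^n$. Suppose their leading terms $L_1,\dots,L_m$ have degree at most $D$ in each variable, where $D\ge 1$. Then, for every $s>0$,*
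$$
\int_{\mathbb R^n}\big(\max_j|P_j|\big)^{-s}\le D^n\int_{\mathbb R^n}\big(\max_j|L_j|\big)^{-s}.
$$

*Proof.* First let $n=1$ and $\lambda>0$. Suppose $P_j(t)=c\prod_{i=1}^k(t-\zeta_i)$ with $k\ge1$. If $|P_j(t)|<\lambda$, then $t$ is within $(\lambda/|c|)^{1/k}$ of some $\operatorname{Re}\zeta_i$. Hence
$$
|\{|P_j|<\lambda\}|\le D\,|\{|L_j|<\lambda\}|,
$$
and this also holds when $P_j$ is constant. The sets $\{|L_j|<\lambda\}$ are open intervals centred at $0$, possibly empty or all of $\mathbb R$, so they are nested. Therefore
$$
|\{\max_j|P_j|<\lambda\}|\le D\min_j|\{|L_j|<\lambda\}|=D\,|\{\max_j|L_j|<\lambda\}|.
$$
Integrating against $s\lambda^{-s-1}d\lambda$ proves the case $n=1$.

For general $n$, keep in each $P_j$ only the terms of highest degree in $t_1$. Among those, keep only the terms of highest degree in $t_2$, and so on. After $n$ steps, what remains is $L_j$. At step $i$ the degree in $t_i$ equals that of $L_j$, so it is at most $D$. The leading coefficients in $t_i$ are nonzero for almost every choice of the other variables. By the case $n=1$ and Tonelli's theorem, each step costs a factor of at most $D$. ∎

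Let $h\ge0$ be a bounded measurable function of compact support on $\mathbb R^n$. For a given finite exponent $p$ and $\beta\in\mathbb N^n$, define
$$
N(\beta)=\inf\Big\{\int|P|\,h^p:\ P\text{ has leading term }t^\beta\Big\}.
$$

**Lemma 2.** *Let $\beta_1,\dots,\beta_m$ be any list in $\mathbb N^n$ that affinely spans $\mathbb R^n$ and has sum $a\mathbf 1$. Let $p=1+a/m$ and $K=n!\,(2a)^{2n}$. Then*
$$
\Big(\int h\Big)^{m+a}\le m^mK^a\prod_{j=1}^mN(\beta_j).
$$

*Proof.* The spanning hypothesis forces $a\ge1$. We may assume $\int h>0$. Choose any polynomials $P_j$ with leading terms $t^{\beta_j}$, and put
$$
N_j=\int|P_j|h^p\in(0,\infty),\qquad w=\max_j\frac{|P_j|}{N_j}.
$$
Then $w>0$ almost everywhere and $\int h^pw\le m$. By Hölder's inequality,
$$
\Big(\int h\Big)^{m+a}\le\Big(\int h^pw\Big)^m\Big(\int w^{-m/a}\Big)^a\le m^m\Big(\int w^{-m/a}\Big)^a. \tag{1}
$$

Apply Lemma 1 with $D=a$, and then substitute $|t_i|=e^{\xi_i}$ in each of the $2^n$ orthants. Write $z_j=\beta_j\cdot\xi-\log N_j$, so that $\sum_jz_j=a\,\mathbf 1\cdot\xi-\log\prod_jN_j$. We obtain
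$$
\begin{aligned}
\int w^{-m/a}
&\le(2a)^n\int_{\mathbb R^n}\exp\Big(\mathbf 1\cdot\xi-\frac ma\max_lz_l\Big)\,d\xi\\
&=(2a)^n\Big(\prod_jN_j\Big)^{1/a}\int_{\mathbb R^n}\exp\Big(-\frac1a\sum_j\big(\max_lz_l-z_j\big)\Big)\,d\xi .
\end{aligned}\tag{2}
$$

Relabel so that $\beta_1,\dots,\beta_{n+1}$ are affinely independent, and set $\eta_i=z_{i+1}-z_1$ for $1\le i\le n$. The affine map $\xi\mapsto\eta$ has nonzero integer determinant. Also
$$
\sum_j\big(\max_lz_l-z_j\big)\ge\max_l z_l-\min_l z_l\ge\|\eta\|_\infty .
$$
So the last integral in (2) is at most $\int_{\mathbb R^n}e^{-\|\eta\|_\infty/a}\,d\eta=n!\,(2a)^n$. Thus $\int w^{-m/a}\le K(\prod_jN_j)^{1/a}$. Insert this in (1) and take the infimum over the $P_j$. ∎

## 3. Proof of Theorem 2

For points $x_1,\dots,x_m\in\mathbb R^n$ and $1\le i\le m$, define
$$
V_i(x_i,\dots,x_m)=\prod_{k=1}^r\det\big(x_j^{\alpha_{k,l}}\big)_{i\le j,l\le m}.
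$$
Put $V_{m+1}=1$ and $V=V_1$. For $h$ as above, let
$$
\Lambda(h)=\int_{(\mathbb R^n)^m}|V(x)|\prod_{j=1}^mh(x_j)^p\,dx .
$$

**Step 1: a lower bound for $\Lambda$.** Expanding each determinant along its first row gives
$$
V_i=V_{i+1}\,x_i^{\beta_i}+\big(\text{terms in which the exponent of $x_i$ is}\prec\beta_i\big).
$$
By the definition of $N$, it follows that
$$
\int|V_i|\,h(x_i)^p\,dx_i\ge N(\beta_i)\,|V_{i+1}|. \tag{3}
$$
Integrating in $x_1,\dots,x_m$ in turn, we get $\Lambda(h)\ge\prod_jN(\beta_j)$. Lemma 2 now gives
$$
\Big(\int h\Big)^q\le m^mK^a\,\Lambda(h). \tag{4}
$$

**Step 2: integration over the graphs.** By monotone convergence, it suffices to treat bounded Borel functions $f\ge0$ of compact support. Put $h_u(t)=f(t,\gamma_u(t))$, so that $T_Af(u)=\int h_u$.

For fixed $x$, the map
$$
u\mapsto(y_1,\dots,y_m)=(\gamma_u(x_1),\dots,\gamma_u(x_m))
$$
is a linear map of $\mathbb R^{mr}$. When coordinates are grouped by $k$, it is block diagonal with blocks $(x_j^{\alpha_{k,l}})_{j,l}$. Its determinant is therefore $\pm V(x)$, which is nonzero for almost every $x$. Integrating first in $u$, we find
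$$
\int\Lambda(h_u)\,du=\iint\prod_{j=1}^mf(x_j,y_j)^p\,dy\,dx=\|f\|_p^{pm}. \tag{5}
$$
Since $pm=q$, (4) and (5) give
$$
\|T_Af\|_q^q=\int\Big(\int h_u\Big)^qdu\le m^mK^a\,\|f\|_p^q .
$$
This proves Theorem 2. ∎

**Remark.** Only leading terms were used in (3). So the same estimate, with the same constant, holds if each monomial $t^\alpha$ in the definition of $\gamma_u$ is replaced by any polynomial with leading term $t^\alpha$.

## 4. Proof of Theorem 1

The set of tuples $(j-|\alpha|,\alpha_1,\dots,\alpha_n)$ with $|\alpha|\le j$ is invariant under permutations of the $n+1$ coordinates. Hence
$$
\sum_{|\alpha|\le j}\alpha_i=\sum_{|\alpha|\le j}(j-|\alpha|)=\frac{jm_j}{n+1}. \tag{6}
$$

**Global sufficiency.** By (6), the family defining $T_d$ is balanced, with $m=m_d$ and $a=rdm_d/(n+1)$. The $\beta_j$ are the vectors $r\alpha$ with $|\alpha|\le d$. They include $0,re_1,\dots,re_n$, so Theorem 2 applies and gives the $L^{p_d}\to L^{q_d}$ bound.

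**Global necessity.** We treat a general $A$. For $\delta\in(0,\infty)^n$ and $\varepsilon\in(0,\infty)^r$, let $f_{\delta,\varepsilon}(t,y)=f(\delta t,\varepsilon y)$, with coordinatewise products. Then
$$
T_Af_{\delta,\varepsilon}(u)=\delta^{-\mathbf 1}\,T_Af\big((\varepsilon_k\delta^{-\alpha}u_{k,\alpha})_{k,\alpha}\big). \tag{7}
$$
Write $\sigma=\sum_k\sum_{\alpha\in A_k}\alpha$. The dilation multiplies $\|T_Af\|_q/\|f\|_p$ by
$$
\delta^{\,\sigma/q-(1-1/p)\mathbf 1}\prod_k\varepsilon_k^{\,1/p-\#A_k/q}.
$$
If $T_A$ is bounded, all these exponents vanish. This rules out $q=\infty$, which would force both $p=1$ and $p=\infty$. It follows that $A$ is balanced, with $m=q/p$ and $a=q-m$. For $T_d$ this says $(p,q)=(p_d,q_d)$.

**Local sufficiency.** We must bound $T_d:L^p(E)\to L^q(E')$ for arbitrary compact sets $E,E'$. Fix $0\le j\le d$ and write $u=(u',u'')$, where $u'$ consists of the coefficients with $|\alpha|\le j$. Then
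$$
T_df(u',u'')=T_jf^{u''}(u'),\qquad f^{u''}(t,y)=f\big(t,y+\gamma_{(0,u'')}(t)\big).
$$
The function $f^{u''}$ has the same Lebesgue norms as $f$. Apply the global bound for $T_j$, which for $j=0$ is Fubini's theorem, and integrate over a bounded set of $u''$. This gives the local bound at $Z_j$. The bounds at $(0,0)$ and $(0,1)$ follow from $|T_df|\le C_E\|f\|_\infty$. The Riesz–Thorin theorem gives the convex hull.

**Local necessity.** For $0<\rho,\varepsilon\le1$, consider the boxes
$$
F=[-\rho,\rho]^n\times[-m_d\varepsilon,m_d\varepsilon]^r,\qquad
G=\big\{u:\ |u_{k,\alpha}|\le\min(1,\varepsilon\rho^{-|\alpha|})\text{ for all }k,\alpha\big\}.
$$
They lie in fixed compact sets, and $T_d\chi_F\ge\rho^n$ on $G$. A local bound therefore implies
$$
\rho^n|G|^{1/q}\le C(\rho^n\varepsilon^r)^{1/p}.
$$

Taking $\rho=1$ and $\varepsilon\to0$ gives $m_d/q\ge1/p$. Here equality holds at $(0,0)$ and $Z_d$.

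Taking $\varepsilon=\rho^j$ and $\rho\to0$, and using (6), gives
$$
n+\frac{rjm_j}{n+1}\cdot\frac1q\ \ge\ \frac{n+rj}{p}\qquad(1\le j\le d).
$$
Here equality holds at $Z_j$. It also holds at $Z_{j-1}$, because $jm_j=(n+j)m_{j-1}$.

Thus $(1/p,1/q)$ lies on or above the polygonal path $(0,0),Z_d,\dots,Z_0$, whose abscissae increase from $0$ to $1$. The part of the unit square on or above this path lies in the stated convex hull. ∎

## 5. Proof of Theorem 3

This section is not needed for Theorems 1 and 2.

**Sufficiency.** By Step 2 of Section 3, it is enough to prove (4) with some constant. Expand
$$
V(x)=\sum_{b\in S}c_b\,x_1^{b_1}\cdots x_m^{b_m},
$$
where $S\subset(\mathbb N^n)^m$ and the $c_b$ are nonzero integers. Since $A$ is balanced, $\sum_jb_j=a\mathbf 1$ for every $b\in S$. Step 1 used one monomial of $V$, and we now use all of them.

The number $N(\beta)$ is the distance in $L^1(h^p\,dt)$ from $t^\beta$ to the span of the lower monomials. By the Hahn–Banach theorem, there is a function $\phi_\beta$ with $|\phi_\beta|\le1$ such that
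$$
\int t^\beta\phi_\beta\,h^p=N(\beta),\qquad\int t^\alpha\phi_\beta\,h^p=0\quad\text{for }\alpha\prec\beta .
$$
If $b,b'\in S$ are distinct, then $b'_j\prec b_j$ for some $j$, because the two tuples have the same sum. So only one term of $V$ survives when it is tested against $\prod_j\phi_{b_j}(x_j)$:
$$
\Lambda(h)\ge\Big|\int V(x)\prod_j\phi_{b_j}(x_j)h(x_j)^p\,dx\Big|=|c_b|\prod_jN(b_j)\ge\prod_jN(b_j). \tag{8}
$$

We claim that the vectors $b_1$, for $b\in S$, affinely span $\mathbb R^n$. Fix $v\ne0$. Give the monomial $x_1^{b_1}\cdots x_m^{b_m}$ the weight $v\cdot b_1$. Define the *width* of a nonzero polynomial to be the largest weight of its monomials minus the smallest. Widths add under multiplication, since the parts of highest weight multiply, as do the parts of lowest weight.

The $k$th determinant in $V$ has width $\max_{\alpha,\alpha'\in A_k}v\cdot(\alpha-\alpha')$. By hypothesis this is positive for some $k$. So $V$ has positive width, and $v\cdot b_1$ is not constant on $S$. This proves the claim.

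Let $M=\#S$. The list of all $b_j$, with $b\in S$ and $1\le j\le m$, has length $Mm$ and sum $Ma\mathbf 1$, and it affinely spans $\mathbb R^n$. Lemma 2 applies to it with the same $p=1+a/m$. Together with (8), this gives
$$
\Big(\int h\Big)^{Mq}\le C\prod_{b\in S}\prod_jN(b_j)\le C\,\Lambda(h)^M,
$$
as required.

**Necessity.** Section 4 shows that $A$ is balanced, that $p,q$ are as stated, and that dilations preserve $\|T_Af\|_q/\|f\|_p$. Since the trivial case is excluded, $a>0$ and so $p>1$.

Suppose the differences do not span. Then there is $v\neq0$ such that $v\cdot\alpha$ takes a constant value $\kappa_k$ on each $A_k$. Let $f$ be the indicator function of $[1,2]^n\times[-1,1]^r$. Then $T_Af=1$ near $u=0$, so $\|T_Af\|_q>0$.

For $s\in\mathbb R$, put $\delta_i=e^{sv_i}$, $\varepsilon_k=e^{s\kappa_k}$ and $f_s=\delta^{\mathbf 1}f_{\delta,\varepsilon}$. By (7), $T_Af_s=T_Af$, and hence also $\|f_s\|_p=\|f\|_p$. For large $s$, the functions $f_s,f_{2s},f_{3s},\dots$ have disjoint supports. Testing $T_A$ on the sum of the first $J$ of them gives
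$$
J\,\|T_Af\|_q\le CJ^{1/p}\|f\|_p\qquad\text{for all }J.
$$
This contradicts $p>1$. ∎

**Example.** By Theorem 3, the operator
$$
f\mapsto\int_{\mathbb R^2}f(t_1,\,t_2,\,u_1+u_2t_1,\,u_3+u_4t_2,\,u_5+u_6t_1t_2)\,dt
$$
is bounded from $L^2(\mathbb R^5)$ to $L^4(\mathbb R^6)$. It is not admissible in the sense of [G2], since $\beta_1=(2,2)$ and $\beta_2=0$.
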